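\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{obss}[theorem]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cone}[1]{\langle #1\rangle}

\title{The fractional strong factorization of toric birational maps in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a fractional form of Oda's strong factorization conjecture in every dimension. Given two smooth fans with the same support and $\eps>0$, there is a finite list of pairs, each consisting of an iterated smooth blow-up of the first fan and one of the second, such that every point of the support lies in a common cone for all but a fraction $\eps$ of the pairs. The conjecture itself is the case $\eps=0$, which we leave open in dimension at least four. As applications, we obtain a factorization which is uniform over all valuations and a strong factorization by infinite sequences of blow-ups outside a null set.
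\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the strong factorization problem of birational geometry, which asks whether a birational map between smooth complete varieties can be written as a sequence of smooth blow-ups followed by a sequence of smooth blow-downs. We study its toric form in arbitrary dimension.

This form goes back to T. Oda \cite{Oda}, who conjectured in 1978 that any two smooth fans with the same support can be turned into the same fan by smooth star subdivisions. The weak version, in which subdivisions and their inverses may alternate, was established by Morelli and W\l odarczyk (cf. \cite{Mo}, \cite{Wl} and \cite{AMR}), and then extended to all smooth complete varieties in characteristic zero \cite{AKMW}. For the strong version, Karu \cite{Ka}, extending work of Christensen \cite{Ch}, proved a local factorization along a single valuation. Da Silva and Karu \cite{DK} proposed an algorithm, and Machacek \cite{Ma} treated the fans refined by the braid arrangement.

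More recently, Adiprasito and Pak \cite{AP} proved the weighted version of the conjecture, in which the subdivisions need not be smooth, and Tschinkel and Zhang \cite{TZ} proved the conjecture itself in dimension three. The latter authors mention progress of Adiprasito towards higher dimensions. As far as we know, the conjecture is open in every dimension $n\geq4$.

We prove here the following statement (Theorem \ref{main}), with smooth subdivisions only and without any restriction on the dimension or on the fans.
\begin{quote}\itshape
Let $\Sigma$ and $\Sigma'$ be smooth fans with the same support, and let $\eps>0$. There are $r\geq1$ and fans $\Sigma_i,\Sigma'_i$ $(1\leq i\leq r)$, obtained respectively from $\Sigma$ and $\Sigma'$ by smooth star subdivisions, such that every point of the support lies in a cone common to $\Sigma_i$ and $\Sigma'_i$ for at least $(1-\eps)r$ values of $i$.
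\end{quote}
For $\eps=0$ this would be Oda's conjecture, which our argument does not reach. In a local factorization, the blow-ups are chosen after the valuation. Here one finite list serves all the valuations at once, each of them almost every time. It follows that a single pair of iterated blow-ups can be made to agree outside a set of arbitrarily small measure, for any prescribed finite measure.

The proof cuts cones into slices of unit thickness in a fixed lattice direction, which we call lenses, and recovers the same slices from the other fan. It uses several earlier ideas. Working from a distinguished vertex, the anchor, and splitting off cones one at a time along the rays through it is the method of \cite{AP}. Ordering cones by a convex function is the line shelling of Bruggesser and Mani \cite{BM}. Projection along a lattice vector underlies Morelli's cobordisms \cite{Mo}. From \cite{TZ} we use a three-dimensional adaptation result, stated as Theorem \ref{tz}, and a variant of the notion of synchronized refinement. The main new step is Proposition \ref{lenses}, which shows that, in any dimension at least three and in any direction, smooth blow-ups cut almost all of a cone into lenses.

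The paper is organized as follows.

Section \ref{s:notation} collects the notation, and section \ref{s:towers} introduces inner towers and lenses.

In section \ref{s:generic} we produce lenses from the two sides, and deduce an approximate factorization for measures which vanish on rational hyperplanes.

In section \ref{s:fractional} we extend this to all measures on the compact space of total orders of the dual lattice, and derive the main theorem by duality.

Section \ref{s:applications} contains the applications. The results quoted from the literature are stated in the appendix, section \ref{s:background}.

\section{Terminology and notation}\label{s:notation}

All fans are finite and rational. A cone is \emph{smooth} if it is generated by part of a basis of the lattice. These generators are its \emph{vertices}, and its two-dimensional faces are its \emph{edges}. We use the following notation:
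\begin{itemize}
\item[-] $N$, a lattice of rank $n$, with dual $M$, and $N_\R=N\otimes\R$;
\item[-] $\cone{v_1,\dots,v_k}$, the cone generated by $v_1,\dots,v_k$;
\item[-] $|\mathcal A|$, the union of a family $\mathcal A$ of cones;
\item[-] $\Sigma\cap\Sigma'$, the fan of the cones common to $\Sigma$ and $\Sigma'$;
\item[-] $\Sigma/\rho$, for $\rho\in\Sigma$, the fan formed by the images, modulo the span of $\rho$, of the cones containing $\rho$.
\end{itemize}

The \emph{blow-up} of a smooth fan with \emph{centre} $\gamma=\cone{v_1,\dots,v_k}$, where $k\geq2$, is its star subdivision at $v_1+\dots+v_k$. Each cone containing $\gamma$ is cut into the $k$ cones obtained by substituting this sum for one of the $v_j$. A \emph{tower} over a fan, or over a cone with its faces, is a fan obtained from it by a finite sequence of blow-ups. A fan is \emph{adapted} to a hyperplane if each of its cones lies in one of the two closed half-spaces.

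A point of $N_\R$ is \emph{generic} if it lies on no rational linear hyperplane. A \emph{generic measure} is a finite Borel measure concentrated on the generic points. Restrictions of generic measures are generic, and so are their images under surjective rational linear maps. Given a measure $\mu$, a family $\mathcal A$ \emph{covers a set $S$ up to $\eps$} if $\mu(S\setminus|\mathcal A|)<\eps$. Statements about $n$-cones are applied to cones of smaller dimension by working in their linear span.

\section{Towers and lenses}\label{s:towers}

\subsection{Inner towers}

\begin{definition}
Let $\sigma$ be a smooth cone. A tower over $\sigma$ is \emph{inner} if none of its centres is contained in the relative boundary of $\sigma$. A cone is \emph{deep} in $\sigma$ if all its vertices lie in the relative interior of $\sigma$.
\end{definition}

\begin{obss}\label{local}
\begin{enumerate}[(a)]
\item A sequence of blow-ups of a subfan is also a sequence of blow-ups of the whole fan. Conversely, in a sequence of blow-ups of a fan, the centres contained in the support of a subfan give a sequence of blow-ups of that subfan.
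\item If $\sigma\in\Sigma$, an inner tower over $\sigma$ subdivides only the cones of $\Sigma$ having $\sigma$ as a face. Such a cone is $\sigma+\gamma$, with $\gamma$ the opposite face, and it is cut into the cones $\delta+\gamma$ with $\delta$ in the tower. Hence inner towers over distinct cones of the same dimension can be carried out one after the other.
\item An inner tower over an $n$-cone $\sigma$, followed by inner towers over its $n$-cones or by blow-ups with centres deep in $\sigma$, is an inner tower over $\sigma$.
\end{enumerate}
\end{obss}

We shall repeatedly use the identities
\begin{equation}\label{coord}
sv+tw=(s-t)v+t(v+w)=s(v+w)+(t-s)w,
\end{equation}
which give the change of coordinates under the blow-up of an edge $\cone{v,w}$.

\begin{lemma}\label{shield}
Let $\sigma$ be a smooth $n$-cone with $n\geq2$, let $\mu$ be a generic measure and let $\eps>0$. There is an inner tower over $\sigma$ whose deep $n$-cones cover $\sigma$ up to $\eps$.
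\end{lemma}

\begin{proof}
Blow up $\sigma$, and then proceed in rounds. In each round, list the edges joining a vertex on the boundary of $\sigma$ to an interior vertex, and blow them all up. The new vertices are interior, and every $n$-cone has an interior vertex.

Follow the $n$-cone containing a generic point $\nu\in\sigma$. As long as it is not deep, it changes in every round. Suppose that its edge $\cone{v,w}$ is blown up, with $v$ on the boundary, and let $s\neq t$ be the coordinates of $\nu$ at $v$ and $w$. If $s<t$, the number of boundary vertices drops. If $s>t$, the list of the coordinates at interior vertices is unchanged, and the sum of the other coordinates drops by $t$. Since all the coordinates are positive, the second case occurs only finitely many times in a row. So $\nu$ eventually lies in a deep cone.

The sets of generic points of $\sigma$ not yet in a deep cone therefore decrease to the empty set, and their measures tend to zero.
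\end{proof}

\begin{cor}\label{select}
For $\sigma$ and $\mu$ as above, there are an inner tower over $\sigma$ and a set of its deep $n$-cones, no two with a common facet, whose total measure is at least $\mu(\sigma)/(n+2)$.
\end{cor}

\begin{proof}
By Lemma \ref{shield}, we can make the deep cones have measure at least $\frac{n+1}{n+2}\mu(\sigma)$. Each of them shares a facet with at most $n$ others, so they can be coloured with $n+1$ colours in such a way that neighbours have different colours. Take a colour of largest measure.
\end{proof}

We call the cones of Corollary \ref{select} \emph{selected}. Consider blow-ups inside a selected cone whose centres meet its interior or the relative interior of one of its facets. By Remarks \ref{local}, these are inner for $\sigma$ and do not affect the other selected cones.

\subsection{Lenses}

\begin{definition}
Let $a\in N\setminus\{0\}$. An \emph{$a$-lens} is a smooth $n$-cone with two vertices whose difference is a non-zero multiple of $a$. They span the \emph{vertical edge} of the lens.
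\end{definition}

The vertical edge is unique, because the vertices are linearly independent. If $a$ is primitive, an $a$-lens has the form
\[
\lambda=\cone{x,\ x+a,\ c_1,\dots,c_{n-2}}.
\]
Its image under the projection $\pi:N\to N/\Z a$ is a smooth $(n-1)$-cone, which we call its \emph{base}.

For example, the blow-up of the edge $\cone{a,x}$ in a smooth cone $\cone{a,x,c_1,\dots,c_{n-2}}$ splits off the lens $\lambda$ and leaves the cone $\cone{a,x+a,c_1,\dots,c_{n-2}}$.

\section{Factorization at generic points}\label{s:generic}

Throughout this section $\mu$ is a generic measure. We first show that almost all of an arbitrary cone can be cut into $a$-lenses. We then show how to obtain these lenses from a cone having $a$ as a vertex, once their bases are available. Since the bases have dimension $n-1$, this gives an induction.

\subsection{Lenses in dimension three}

Let $n=3$ and let $a$ be primitive. The \emph{height} of a smooth cone $\cone{r_1,r_2,r_3}$ is $\max|h_i|$, where $a=h_1r_1+h_2r_2+h_3r_3$. The height of a pure three-dimensional smooth fan is the largest height of its $3$-cones. The \emph{index} of the edge $\cone{r_1,r_2}$ is $|h_3|=|\det(a,r_1,r_2)|$.

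\begin{lemma}\label{three}
Let $\Sigma$ be a pure three-dimensional smooth fan and let $\eps>0$. There is a tower over $\Sigma$ whose $a$-lenses cover $|\Sigma|$ up to $\eps$.
\end{lemma}

\begin{proof}
We argue by induction on the height $C$. By Theorem \ref{tz}(i), we can assume that each of $a,-a$ which lies in $|\Sigma|$ is a vertex.

\emph{The case $C\geq2$.} Let $Z$ be the union of the planes spanned by the edges of index $C$, and let $E$ be the set of primitive $\ell\in M$ with $\ell(a)\in\{0,1\}$. For generic $\nu$ and $E'\subseteq E$, put
\[
K(\nu,E')=\{x\in N_\R\mid \ell(x)\ell(\nu)\geq0\text{ for all }\ell\in E'\}.
\]
Then $K(\nu,E)=\R_{\geq0}\nu$. Indeed, the forms with $\ell(a)=0$ force $x=t\nu+t'a$ with $t\geq0$. The values $\ell(\nu)$ with $\ell(a)=1$ are dense in $\R$, which forces $t'=0$.

As $\nu\notin Z$, compactness gives a finite $E'$ with $K(\nu,E')\cap Z=\{0\}$. Since $E$ is countable, a single finite $E'$ does this for all $\nu$ outside a set of measure less than $\eps/2$. Use Theorem \ref{tz}(ii) to adapt the fan to the kernels of all the forms in $E'$. The $3$-cone containing such a point $\nu$ lies in $K(\nu,E')$, so it has no edge in $Z$, and its height is less than $C$. Now apply the induction hypothesis, with $\eps/2$, to the subfan generated by the $3$-cones of height less than $C$.

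\emph{The case $C=1$.} Choose a complete smooth fan $B$ in $N/\Z a$ whose rays include all the non-zero images of vertices. An edge of index $1$ projects onto a smooth $2$-cone. Define its \emph{weight} to be the number of $2$-cones of $B$ in this image, and give weight $0$ to the other edges.

Suppose that the largest weight is at least $2$, and that it is attained by $e=\cone{r_1,r_2}$. Consider a cone $\cone{r_1,r_2,r_3}$. Changing the sign of $a$ if necessary, we have $h_3=-1$, so that
\[
\pi r_3=h_1\,\pi r_1+h_2\,\pi r_2 .
\]
If $h_1,h_2\leq0$, then $-a$ lies in the cone, so it is a vertex and $h_1=h_2=0$. If $(h_1,h_2)=(1,-1)$, then $\pi r_1=\pi r_2+\pi r_3$, and $\cone{r_2,r_3}$ has larger weight than $e$, which is impossible. The case $(-1,1)$ is symmetric. Thus $h_1,h_2\in\{0,1\}$.

By \eqref{coord}, the blow-up of $e$ keeps the height equal to $1$. The new vertex projects to a ray of $B$, by Theorem \ref{classical}(i). Each new edge either has index $0$ or projects onto one of the two halves of $\pi e$, so it has smaller weight than $e$. After finitely many such blow-ups, all the weights are at most $1$.

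At this point no cone has coordinates $\pm(1,1,-1)$, since $\pi r_3$ would then lie inside $\pi\cone{r_1,r_2}$. Hence every $3$-cone is a lens or has $\pm a$ as a vertex. Finally, blow up in rounds all the edges with vertex $\pm a$. These blow-ups do not affect the existing lenses, and they split off new ones. While a generic point stays in a cone with vertex $\pm a$, its other two coordinates are constant, and its coordinate at $\pm a$ drops by at least the smaller of them in each round. So it eventually lies in a lens, and finitely many rounds suffice.
\end{proof}

\subsection{From an arbitrary cone to lenses}

\begin{pro}\label{lenses}
Let $\sigma$ be a smooth $n$-cone with $n\geq3$, let $a\in N\setminus\{0\}$ and let $\eps>0$. There is an inner tower over $\sigma$ whose deep $a$-lenses cover $\sigma$ up to $\eps$.
\end{pro}

\begin{proof}
We can assume that $a$ is primitive. For $n=3$, apply Lemma \ref{shield}, and then apply Lemma \ref{three} to the subfan generated by the deep $3$-cones.

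Let $n\geq4$ and argue by induction. It suffices to find an inner tower whose deep lenses have measure at least $\mu(\sigma)/(n+3)$. Indeed, we can then do the same in each of the remaining $n$-cones, and iterate. By Corollary \ref{select}, it is therefore enough to cover a selected cone $\kappa$ by lenses up to an arbitrarily small error, using centres which meet its interior or the relative interior of one facet.

Write $\kappa=\tau+\cone r$, with $\tau$ a facet. Choose a non-zero lattice vector $a'$ in the span of $\tau$ such that $a\in\Z a'+\Z r$. Push $\mu|_\kappa$ forward to this span along $r$, and apply the induction hypothesis to $\tau$ and $a'$. Up to a small error, $\kappa$ is now covered by the cones $\lambda+\cone r$, where $\lambda$ is an $a'$-lens deep in $\tau$.

For such a $\lambda$, with vertical edge $e$, consider the three-dimensional face $\varphi=e+\cone r$ of $\lambda+\cone r$. Its span contains $a$, and its relative interior lies in the interior of $\kappa$. Each cone $\lambda+\cone r$ has exactly one face of this kind.

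For each such $\varphi$, add up the images of the measures $\mu|_{\lambda+\cone r}$, over all $\lambda\supseteq e$, under the coordinate projections onto $\varphi$. Apply the case $n=3$ to $\varphi$, the vector $a$ and this measure. By Remark \ref{local}(b), the resulting inner towers can all be carried out, and they cut $\lambda+\cone r=\varphi+\gamma$ into the cones $\delta+\gamma$, with $\delta$ in the tower over $\varphi$. Whenever $\delta$ is an $a$-lens, so is $\delta+\gamma$. These lenses cover $\kappa$ up to an error as small as we wish.
\end{proof}

Next we show that inner towers over the bases can be lifted.

\begin{lemma}\label{lift}
Let $a$ be primitive, and let $\Lambda$ be a set of $a$-lenses of a smooth fan $T$. For each cone $\beta$ which is the base of a member of $\Lambda$, let $B_\beta$ be an inner tower over $\beta$. There is a tower over $T$, with all its centres in $|\Lambda|$, which cuts each $\lambda\in\Lambda$ into $a$-lenses whose bases are cones of $B_{\pi\lambda}$.
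\end{lemma}

\begin{proof}
Fix $\beta$, and consider the members of $\Lambda$ with base $\beta$. We lift the blow-ups of $B_\beta$ one at a time. If $\gamma$ is the next centre, we blow up, in any order, all the faces of the current lenses which project bijectively onto $\gamma$.

Let $\cone{x,x+a,c_1,\dots,c_{n-2}}$ be a current lens whose base contains $\gamma$. If $\pi x\notin\gamma$, it has one such face, spanned by some of the $c_j$. The blow-up of this face cuts it into lenses with the required bases.

If $\pi x\in\gamma$, it has two such faces, say $\cone{x,c_1,\dots,c_k}$ and $\cone{x+a,c_1,\dots,c_k}$. By symmetry, assume that they are blown up in this order, and put $y=x+c_1+\dots+c_k$. The resulting cones are $\cone{y,y+a,c_1,\dots,c_{n-2}}$ and, for $1\leq j\leq k$,
\[
\cone{x,\,x+a,\,y,\,c_i\ (i\neq j)}\qquad\text{and}\qquad
\cone{y,\,y+a,\,x+a,\,c_i\ (i\neq j)}.
\]
These too are lenses with the required bases.

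It remains to see that different bases do not interfere. Since $B_\beta$ is inner, the relative interior of each centre projects into the interior of $\beta$. It therefore lies in the interior of a member of $\Lambda$ with base $\beta$, or in the relative interior of a facet which projects bijectively onto $\beta$. Any member of $\Lambda$ containing it thus has base $\beta$.
\end{proof}

\subsection{From an anchored cone to prescribed lenses}

Let $\kappa=\cone a+\tau$ be a smooth $n$-cone with a distinguished vertex $a$, its \emph{anchor}. We identify $N/\Z a$ with the lattice spanned by the facet $\tau$.

\begin{pro}\label{anchor}
Let $B$ be an inner tower over $\tau$, and let $T$ be a tower over a smooth $n$-cone $\sigma$. Let $\Lambda$ be a set of $a$-lenses of $T$ which are deep in $\sigma$ and contained in $\kappa$, and whose bases are cones of $B$ deep in $\tau$. Then some tower over $\kappa$ contains all the members of $\Lambda$, and each of its centres meets the interior of $\kappa$ or the relative interior of $\tau$.
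\end{pro}

\begin{proof}
First carry out the blow-ups of $B$. Let $V$ be the set of vertices of the bases of members of $\Lambda$. Each $\lambda\in\Lambda$ has the form
\begin{equation}\label{form}
\lambda=\cone{\,b+ka,\ b+(k+1)a,\ c+k_ca\ (c\neq b)\,},
\end{equation}
where $b$ and the $c$ are the vertices of its base. The integers $k,k_c$ are non-negative because $\lambda\subseteq\kappa$. Let $K$ be a bound for all of them.

We shall blow up the edges $\cone{a,v+ja}$, for $v\in V$ and $0\leq j\leq K$, in an order in which $j$ increases for each fixed $v$. All these edges meet the interior of $\kappa$. At any stage, let $j_v$ be the number of blow-ups already performed over $v$. The $n$-cones containing $a$ are then the cones $\cone{a,\ v+j_va\ (v\text{ a vertex of }\delta)}$, for $\delta$ maximal in $B$. Each blow-up splits off lenses which do not contain $a$ and are never changed again. So the lens \eqref{form} appears provided that, for every $c$, exactly $k_c$ of the pairs $(c,j)$ precede $(b,k)$.

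To find such an order, take linear forms $\ell_\delta$, for the $n$-cones $\delta$ of $T$, as in Theorem \ref{classical}(iii), and put $\psi=\max_\delta\ell_\delta$ on $N_\R$. For $\lambda\in\Lambda$, the set $\{\psi=\ell_\lambda\}$ is a convex cone whose intersection with $\sigma$ is $\lambda$. As $\lambda$ is deep in $\sigma$, this set is exactly $\lambda$.

Define
\[
s(v,j)=\psi(v+(j+1)a)-\psi(v+ja),
\]
which is non-decreasing in $j$. Order the pairs $(v,j)$ by increasing $s(v,j)$, breaking ties by increasing $j$ and otherwise arbitrarily. For the lens \eqref{form} we have $s(b,k)=\ell_\lambda(a)$. The point $c+k_ca$ lies in $\lambda$. The points $c+(k_c\pm1)a$ do not, since each has a coordinate $-1$ at a vertex of the vertical edge. Therefore
\[
s(c,k_c-1)<s(b,k)<s(c,k_c),
\]
and the order has the required property for all $\lambda\in\Lambda$ at once.
\end{proof}

\subsection{Matching the two sides}

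A \emph{packing} is a finite family of smooth $n$-cones with pairwise disjoint interiors. An \emph{inner refinement} of a packing is obtained by replacing each member by the $n$-cones of an inner tower over it. Inner refinements can be composed, by Remark \ref{local}(c).

\begin{theorem}\label{generic}
Let $\mathcal A$ and $\mathcal B$ be packings, let $\mu$ be a generic measure and let $\eps>0$. There are inner refinements of $\mathcal A$ and $\mathcal B$ whose common members cover $|\mathcal A|\cap|\mathcal B|$ up to $\eps$.
\end{theorem}

The induction will use the following consequence.

\begin{cor}\label{several}
Let $\beta_1,\dots,\beta_k$ be smooth $n$-cones with $n\geq2$. There are inner towers $B_j$ over $\beta_j$ and a packing $\mathcal C$ covering $N_\R$ up to $\eps$, such that every member of $\mathcal C$ whose interior meets $\beta_j$ is a cone of $B_j$ deep in $\beta_j$.
\end{cor}

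\begin{proof}[Proof of the corollary from the theorem in the same dimension]
Let $\mathcal A_j$ be the packing of the $2^n$ orthants of the basis given by $\beta_j$. Suppose that $\mathcal A_1,\dots,\mathcal A_{j-1}$ have been refined so that their common members cover $N_\R$ up to a small error. Apply the theorem to the packing of these common members and to $\mathcal A_j$, and carry out the resulting refinement of the former in each of the first $j-1$ packings. After the last step, apply Lemma \ref{shield} to each common member, in all $k$ packings, and let $\mathcal C$ consist of the deep cones so obtained.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
The case $n=1$ is trivial. For $n=2$, take a complete smooth fan containing all the rays involved. By Theorem \ref{classical}(i), it induces an inner tower over each member.

Let $n\geq3$, and assume the theorem in dimension $n-1$. We first prove the following.

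\smallskip
\emph{Claim. Let $\sigma$ be a smooth $n$-cone, let $\mathcal B$ be a packing and put $m=\mu(\sigma\cap|\mathcal B|)$. There are inner refinements of $\{\sigma\}$ and $\mathcal B$ whose common members have measure at least $m/(n+3)$.}
\smallskip

We can assume that $m>0$. Apply Corollary \ref{select} to each member of $\mathcal B$, with the measure $\mu|_\sigma$. The selected cones meet $\sigma$ in measure at least $m/(n+2)$. In each selected cone $\kappa$ choose an anchor $a_\kappa$, with opposite facet $\tau_\kappa$. The errors in the following steps can be taken as small as we wish.

Apply Lemma \ref{shield} to $\sigma$. By Theorem \ref{classical}(ii), adapt the subfan of deep cones to the hyperplanes spanned by the facets of the selected cones. To each resulting deep $n$-cone which is contained in a selected cone $\kappa$, apply Proposition \ref{lenses} with the vector $a_\kappa$. We obtain an inner tower over $\sigma$ and, for each $\kappa$, a set $\Lambda_\kappa$ of its $a_\kappa$-lenses. These lenses are deep in both $\sigma$ and $\kappa$, and they cover $\sigma\cap\kappa$ up to a small error.

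Fix $\kappa$, and let $\pi$ be the projection along $a_\kappa$. Apply Corollary \ref{several} in dimension $n-1$ to $\tau_\kappa$ and the distinct bases of the members of $\Lambda_\kappa$, with the measure $\pi_*(\mu|_\kappa)$. This gives inner towers over all these cones, and a packing $\mathcal C$. Lift the towers over the bases by Lemma \ref{lift}. The centres used are deep in $\sigma$ and in $\kappa$, so the tower over $\sigma$ remains inner and the lenses inside the other selected cones are unaffected.

Among the lenses into which $\Lambda_\kappa$ has been cut, those with base in $\mathcal C$ still cover $\sigma\cap\kappa$ up to a small error. Their bases are deep cones of the tower over $\tau_\kappa$. By Proposition \ref{anchor}, they all occur in one tower over $\kappa$. As observed after Corollary \ref{select}, these towers over the various selected cones combine into an inner refinement of $\mathcal B$. If the total error is less than $m/(n+2)-m/(n+3)$, the claim follows.

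\smallskip
To deduce the theorem, go through the members $\sigma$ of $\mathcal A$ one at a time. If $\sigma$ is not already common, apply the claim to $\sigma$ and to the members of the current refinement of $\mathcal B$ which are not yet common. The common members meet $\sigma$ in a null set and are left untouched. One such pass multiplies the measure of the uncovered part of $|\mathcal A|\cap|\mathcal B|$ by at most $1-1/(n+3)$. Repeating it with the refined packings gives the result.
\end{proof}

\section{Fractional factorization}\label{s:fractional}

The generic points do not form a compact set, so Theorem \ref{generic} gives no uniformity by itself. We now replace them by total orders. Until Theorem \ref{main}, the fans $\Sigma$ and $\Sigma'$ are smooth and complete.

\subsection{The space of orders}

Let $\Omega$ be the set of total orders on the group $M$. It is a closed subset of $\{\pm1\}^{M\setminus\{0\}}$, hence compact and metrizable. For a smooth $n$-cone $\sigma$, let $[\sigma]$ be the set of orders for which the dual basis of $\sigma$ is positive. This set is open and closed.

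By Theorem \ref{classical}(v), each $\omega\in\Omega$ is given by the signs at a point $\nu_1+t\nu_2+t^2\nu_3+\cdots$, for small $t>0$. Hence the sets $[\sigma]$, for the $n$-cones $\sigma\in\Sigma$, partition $\Omega$, compatibly with subdivisions. If $\omega\in[\sigma]$, we call $\sigma$ \emph{the cone of $\omega$} in $\Sigma$. We put
\[
A(\Sigma,\Sigma')=\bigcup\{[\sigma]\mid\sigma\in\Sigma\cap\Sigma',\ \dim\sigma=n\}.
\]

Let $\nu(\omega)$ be the unit vector in the direction of $\nu_1$. It is a Borel function of $\omega$, and it belongs to the cone of $\omega$. Let $L(\omega)$ be the smallest rational subspace containing it, so that $\nu(\omega)$ is generic in $L(\omega)$.

Suppose that $\nu(\omega)$ lies in the relative interior of a cone $\rho\in\Sigma$ with span $L$. Then the cone of $\omega$ contains $\rho$. Its image in $\Sigma/\rho$ is the cone of the restriction of $\omega$ to $M\cap L^\perp$, because the dual basis of the image is part of the dual basis of the cone.

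\subsection{Conservative pairs}

The following notion is a variant of the synchronized refinements of \cite{TZ}.

\begin{definition}
Two sequences of blow-ups, starting from $\Sigma$ and $\Sigma'$, form a \emph{conservative pair} if the centres contained in $|\Sigma\cap\Sigma'|$ form the same subsequence in both.
\end{definition}

\begin{obss}\label{cons}
\begin{enumerate}[(a)]
\item A conservative pair subdivides $\Sigma\cap\Sigma'$ in the same way on both sides. So $|\Sigma\cap\Sigma'|$ and $A(\Sigma,\Sigma')$ can only grow, and conservative pairs can be composed.
\item By Remark \ref{local}(a), any sequence of blow-ups of one of the fans becomes a conservative pair if we perform on the other fan those of its blow-ups whose centres lie in $|\Sigma\cap\Sigma'|$.
\end{enumerate}
\end{obss}

\begin{pro}\label{orders}
Let $\mu$ be a finite Borel measure on $\Omega$ and let $\eps>0$. There is a conservative pair leading from $\Sigma,\Sigma'$ to towers $T,T'$ with $\mu(\Omega\setminus A(T,T'))<\eps$.
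\end{pro}

\begin{proof}
We use induction on $n$. For $n=1$ the two fans are equal.

The countably many sets $\Omega_L=\{\omega\mid L(\omega)=L\}$ partition $\Omega$, so finitely many of them carry all but $\eps/2$ of the measure. By Remark \ref{cons}(a), we can treat these one after the other. We therefore assume that $\mu$ is concentrated on one set $\Omega_L$, and put $d=\dim L$.

\emph{Step 1: the cones in $L$.} By Theorem \ref{classical}(ii) and Remark \ref{cons}(b), we can conservatively adapt first one fan and then the other to rational hyperplanes cutting out $L$. In each fan, the cones contained in $L$ now form a complete fan of $L$.

Apply Theorem \ref{generic} in $L$ to the two packings of the $d$-cones which are not common, with the measure $\nu_*\mu$. Each centre meets the relative interior of a cone which is not common, so none of them lies in a common cone, and the pair is conservative. Outside a set of small measure, $\nu(\omega)$ now lies in the relative interior of one of finitely many common $d$-cones $\rho\subseteq L$. If $d=n$, we are done.

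Otherwise we treat these cones one at a time. No centre in the next two steps is contained in $L$, so they all remain cones of both fans. Fix $\rho$, and write again $\Sigma,\Sigma'$ for the current fans.

\emph{Step 2: the quotient fans.} Restrict $\mu$ to the orders with $\nu(\omega)\in\rho$, and push it forward to the orders on $M\cap L^\perp$. Apply the induction hypothesis to this measure and to the complete smooth fans $\Sigma/\rho$ and $\Sigma'/\rho$. Lift each centre to the unique cone of the current fan which contains $\rho$ and projects onto it. The blow-up of this cone induces the given blow-up of the quotient fan.

The lifted pair is conservative. Indeed, let $\Gamma$ be the set of cones of $\Sigma\cap\Sigma'$ containing $\rho$. A lifted centre lies in $|\Sigma\cap\Sigma'|$ exactly when the original centre lies in the image of a member of $\Gamma$. These images are common to the two quotient fans, so the centres in question form the same subsequence on both sides. By induction along this subsequence, the members of $\Gamma$ are subdivided identically and the lifts coincide.

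Now, outside a set of small measure, the two cones of an order $\omega$ with $\nu(\omega)\in\rho$ contain $\rho$ and have the same image modulo $L$.

\emph{Step 3: the vertices over the quotient.} Take a ray common to the two quotient fans. The corresponding cones are $\rho+\cone s$ in the first fan and $\rho+\cone{s'}$ in the second, where $s'-s=\sum_r p_r\,r$ is an integer combination of the vertices $r$ of $\rho$.

If some $p_r>0$, blow up $\cone{r,s}$ in the first fan. In the cones containing $\rho$, this only replaces $s$ by $s+r$. If the same edge belongs to the second fan, blow it up there too, so that the step is conservative. This does not affect the cones of the second fan containing $\rho$, since $s\neq s'$ is a vertex of none of them. If some $p_r<0$, proceed symmetrically. Each step lowers $\sum|p_r|$, so we reach $s=s'$.

Once this has been done for all the common rays, two cones containing $\rho$ with the same image are equal. This completes the treatment of $\rho$.
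\end{proof}

\subsection{The main theorem}

Fix $\eps>0$. Let $\mathcal K\subseteq C(\Omega,\R)$ be the convex hull of the indicator functions of the sets $A(T,T')$, for all towers $T$ over $\Sigma$ and $T'$ over $\Sigma'$. Let $\mathcal U$ be the open convex set of the functions which are everywhere greater than $1-\eps$.

Suppose that $\mathcal K\cap\mathcal U=\emptyset$. By the Hahn--Banach and Riesz theorems, there is a non-zero signed measure $\mu$ with $\int f\,d\mu\leq\int g\,d\mu$ for all $f\in\mathcal K$ and $g\in\mathcal U$. Since $\mathcal U$ is stable under adding non-negative functions, $\mu$ is positive, and we can take it to be a probability measure. Then $\mu(A(T,T'))\leq1-\eps$ for all $T,T'$, which contradicts Proposition \ref{orders}.

So $\mathcal U$ contains a convex combination of these indicator functions. As $\mathcal U$ is open, the coefficients can be taken rational, and we can make them equal by repeating pairs. This gives the first part of our main result.

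\begin{theorem}\label{main}
Let $\Sigma$ and $\Sigma'$ be smooth fans with the same support, in a lattice of any rank, and let $\eps>0$.
\begin{enumerate}[(i)]
\item If the fans are complete, there are $r\geq1$ and towers $\Sigma_i$ over $\Sigma$ and $\Sigma'_i$ over $\Sigma'$, for $1\leq i\leq r$, such that every $\omega\in\Omega$ belongs to $A(\Sigma_i,\Sigma'_i)$ for at least $(1-\eps)r$ values of $i$.
\item In general, there are $r\geq1$ and towers $\Sigma_i$ over $\Sigma$ and $\Sigma'_i$ over $\Sigma'$ such that every point of $|\Sigma|$ belongs to $|\Sigma_i\cap\Sigma'_i|$ for at least $(1-\eps)r$ values of $i$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (ii)]
By Theorem \ref{classical}(iv), extend $\Sigma$ and $\Sigma'$ separately to complete smooth fans, and apply (i). A non-zero $x\in|\Sigma|$ is a positive multiple of $\nu(\omega)$ for some $\omega$. So, for at least $(1-\eps)r$ values of $i$, it lies in a common cone of the two complete towers. The smallest face of this cone containing $x$ then belongs to their restrictions to $|\Sigma|=|\Sigma'|$. These restrictions are towers over $\Sigma$ and $\Sigma'$, by Remark \ref{local}(a).
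\end{proof}

\section{Applications}\label{s:applications}

\subsection{Uniform factorization along valuations}

\begin{cor}\label{valuations}
Let $X$ and $Y$ be smooth complete toric varieties with the same torus over a field $k$, and let $\eps>0$. There are diagrams
\[
X\longleftarrow X_i\supseteq U_i\subseteq Y_i\longrightarrow Y\qquad(1\leq i\leq r)
\]
in which the arrows are composites of blow-ups along smooth invariant subvarieties and $U_i$ is a common invariant open subvariety, with the following property. Every valuation of the function field which is trivial on $k$ has a centre on $U_i$ for at least $(1-\eps)r$ values of $i$.
\end{cor}

\begin{proof}
Take the towers of Theorem \ref{main}(i), and let $U_i$ be the variety of $\Sigma_i\cap\Sigma'_i$. The values of a valuation $v$ on the monomials define a total preorder on $M$, which we refine to an order $\omega\in\Omega$. If $\omega\in[\sigma]$, then $v$ is non-negative on the coordinates of the affine chart of $\sigma$, so it has a centre on this chart.
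\end{proof}

In particular, given $q$ valuations and $\eps<1/q$, one of the diagrams works for all of them simultaneously.

\subsection{Factorization up to small measure}

\begin{cor}
Let $\Sigma$ and $\Sigma'$ be smooth fans with the same support, let $\mu$ be any Borel probability measure on this support and let $\eps>0$. There are towers $T$ over $\Sigma$ and $T'$ over $\Sigma'$ with $\mu(|T\cap T'|)\geq1-\eps$.
\end{cor}

\begin{proof}
By Theorem \ref{main}(ii), the average of the numbers $\mu(|\Sigma_i\cap\Sigma'_i|)$ is at least $1-\eps$.
\end{proof}

\subsection{Infinite strong factorization}

\begin{cor}
Let $\Sigma$ and $\Sigma'$ be pure $n$-dimensional smooth fans with the same support. There are two possibly infinite sequences of blow-ups, starting from $\Sigma$ and $\Sigma'$, and a countable family of smooth $n$-cones covering $|\Sigma|$ up to a Lebesgue null set, such that each cone of the family belongs to all sufficiently late fans of both sequences.
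\end{cor}

\begin{proof}
A Gaussian measure on $N_\R$ is generic. For $k=1,2,\dots$, apply Theorem \ref{generic} with this measure and $\eps=1/k$ to the two packings of the $n$-cones which are not yet common. The towers are inner, so they give blow-ups of the fans and never alter a common $n$-cone.
\end{proof}

\section{Appendix: background on fans and orders}\label{s:background}

We state here the results used above without proof. A general reference for fans and toric varieties is \cite{CLS}.

\subsection{Classical results}

\begin{theorem}\label{classical}
\begin{enumerate}[(i)]
\item In rank two, any finite set of rational rays belongs to a complete smooth fan. Every smooth subdivision of a smooth cone $\cone{v,w}$ is a tower over it, and contains the ray of $v+w$ unless it is trivial \textup{(\cite[Chapter 10]{CLS})}.
\item Every smooth fan has a tower adapted to any given finite set of rational hyperplanes \textup{(\cite{DP})}.
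\item If $T$ is a tower over a smooth $n$-cone $\sigma$, there are linear forms $\ell_\delta$, indexed by the $n$-cones of $T$, such that
\[
\delta=\{x\in\sigma\mid\ell_\delta(x)=\max\nolimits_{\delta'}\ell_{\delta'}(x)\}
\]
for every $\delta$. This expresses the projectivity of blow-ups \textup{(\cite[\S\S7.2, 11.1]{CLS})}.
\item Every smooth fan is a subfan of a complete smooth fan \textup{(\cite{EI} and \cite[Theorem 11.1.9]{CLS})}.
\item For every total order on the group $M$ there are non-zero $\nu_1,\dots,\nu_k\in N_\R$ such that the sign of any $m\neq0$ is that of the first non-zero term of $m(\nu_1),\dots,m(\nu_k)$. The ray of $\nu_1$ is determined by the order \textup{(\cite{Ro})}.
\end{enumerate}
\end{theorem}

\subsection{Adaptation in dimension three}

The following combines Lemma 10 and Proposition 12 of \cite{TZ}, applied to two equal fans, with the property of eligible faces noted before Lemma 11 there. What we call the height of a fan is called its cap in that paper.

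\begin{theorem}[Tschinkel--Zhang]\label{tz}
Let $\Sigma$ be a pure three-dimensional smooth fan in a lattice of rank three, of height $C$ with respect to a primitive vector $a$.
\begin{enumerate}[(i)]
\item There is a tower over $\Sigma$, of height at most $C$, in which each of $a,-a$ that lies in $|\Sigma|$ is a vertex.
\item Suppose that $\Sigma$ already has these vertices and that $C\geq2$. For every primitive $\ell\in M$ with $0\leq\ell(a)<C$, there is a tower over $\Sigma$ of height $C$, adapted to $\ker\ell$, in which every edge of index $C$ lies in a plane spanned by an edge of index $C$ of $\Sigma$.
\end{enumerate}
\end{theorem}

\section{Conclusions and future directions}

We have shown that two smooth toric varieties with the same torus can be made isomorphic by smooth blow-ups on each side, up to an error which is arbitrarily small for any measure given in advance. In particular, if Oda's conjecture fails for a pair of fans, no fixed measure can bound the region of disagreement away from zero.

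The error enters because the construction discards cones: those near the boundary in Lemma \ref{shield}, those of largest height in Lemma \ref{three}, and those left over when the selection of Corollary \ref{select} is iterated. We control the measure of these cones but not their number or their shape. To pass from Theorem \ref{main} to Oda's conjecture one would need a way of absorbing them exactly. It would also be interesting to bound the number $r$ effectively, and to extend Corollary \ref{valuations} to birational maps which are not toric.

\begin{thebibliography}{99}

\bibitem{AKMW} D. Abramovich, K. Karu, K. Matsuki and J. W\l odarczyk, Torification and factorization of birational maps, \emph{J. Amer. Math. Soc.} 15 (2002), 531--572.

\bibitem{AMR} D. Abramovich, K. Matsuki and S. Rashid, A note on the factorization theorem of toric birational maps after Morelli and its toroidal extension, \emph{Tohoku Math. J.} 51 (1999), 489--537; correction by K. Matsuki, \emph{ibid.} 52 (2000), 629--631.

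\bibitem{AP} K. Adiprasito and I. Pak, All triangulations have a common stellar subdivision, arXiv:2404.05930.

\bibitem{BM} H. Bruggesser and P. Mani, Shellable decompositions of cells and spheres, \emph{Math. Scand.} 29 (1971), 197--205.

\bibitem{Ch} C. Christensen, Strong domination/weak factorization of three dimensional regular local rings, \emph{J. Indian Math. Soc.} 45 (1981), 21--47.

\bibitem{CLS} D. Cox, J. Little and H. Schenck, \emph{Toric Varieties}, Graduate Studies in Mathematics 124, American Mathematical Society, 2011.

\bibitem{DK} S. Da Silva and K. Karu, On Oda's strong factorization conjecture, \emph{Tohoku Math. J.} 63 (2011), 163--182.

\bibitem{DP} C. De Concini and C. Procesi, Complete symmetric varieties II: intersection theory, in \emph{Algebraic Groups and Related Topics}, Adv. Stud. Pure Math. 6 (1985), 481--513.

\bibitem{EI} G. Ewald and M. Ishida, Completion of real fans and Zariski--Riemann spaces, \emph{Tohoku Math. J.} 58 (2006), 189--218.

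\bibitem{Ka} K. Karu, Local strong factorization of toric birational maps, \emph{J. Algebraic Geom.} 14 (2005), 165--175.

\bibitem{Ma} J. Machacek, Strong factorization and the braid arrangement fan, arXiv:1807.05475.

\bibitem{Mo} R. Morelli, The birational geometry of toric varieties, \emph{J. Algebraic Geom.} 5 (1996), 751--782.

\bibitem{Oda} T. Oda, \emph{Torus Embeddings and Applications}, Tata Institute of Fundamental Research and Springer, 1978.

\bibitem{Ro} L. Robbiano, Term orderings on the polynomial ring, in \emph{EUROCAL '85}, Lecture Notes in Computer Science 204, Springer, 1985, 513--517.

\bibitem{TZ} Y. Tschinkel and Z. Zhang, Oda's conjecture in dimension 3, arXiv:2612.15257.

\bibitem{Wl} J. W\l odarczyk, Decomposition of birational toric maps in blow-ups and blow-downs, \emph{Trans. Amer. Math. Soc.} 349 (1997), 373--411.

\end{thebibliography}

\end{document}
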